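\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\sL}{\mathscr L}
\newcommand{\g}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Eis}{\operatorname{Eis}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ct}{\operatorname{ct}}
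\newcommand{\pr}{\operatorname{pr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\title[Ratios of critical values for orthogonal groups]
{The functional equation and ratios of critical values of
$L$-functions for $\GL_1\times\rO(2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bhagwat and Raghuram on ratios of
successive critical values for $\GL_1\times\rO(2n)$ over a totally real field,
and remove its temperedness hypothesis. An Eisenstein class on $\GL_{2n+1}$
shows that the failure of a ratio to be Galois equivariant depends only on a
collection of signs. Every collection of signs is realized by a ratio which the
functional equation evaluates.
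\end{abstract}

\maketitle

Take two holomorphic newforms of different weights. Shimura \cite{shimura}
showed that the critical values of their completed Rankin--Selberg $L$-function
are algebraic multiples of a single period, so that the quotient of two nonzero
critical values is algebraic. This $L$-function belongs to an orthogonal group
in four variables. Bhagwat and Raghuram \cite{BR} proved a counterpart in $2n$
variables, and our purpose is to give a simpler proof of their theorem.

\medskip

Let $F$ be a totally real field, $n\geq 2$ an even integer, and $\rO(2n)$ the
split orthogonal group over $F$. Let $E$ be a finite Galois extension of $\Q$
containing a copy of $F$. Let $\mu=(\mu^\tau)_{\tau:F\to E}$ be an integral
weight with $\mu^\tau_1\geq\dots\geq\mu^\tau_{n-1}\geq|\mu^\tau_n|$, and put
$\mu_{\min}=\min_\tau|\mu^\tau_n|$. The theorem concerns a \emph{strongly inner}
Hecke module $\sigma_f$ of weight $\mu$. This is an absolutely simple Hecke
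module over $E$, occurring in inner cohomology. For each $\iota:E\to\C$, the
module $\sigma_f\otimes_{E,\iota}\C$ is the one attached, at a fixed level, to a
globally generic cuspidal representation ${}^\iota\sigma$ of $\rO(2n)$. The
Arthur parameter of ${}^\iota\sigma$ is a cuspidal representation of $\GL_{2n}$,
and the component of ${}^\iota\sigma$ at the real place $\iota\circ\tau$ is a
discrete series representation with infinitesimal character
$\mu^\tau+(n-1,\dots,1,0)$. All global $L$-functions below include their
archimedean factors.

\begin{theorem}\label{thm:main}
Let $\sigma_f$ be strongly inner of weight $\mu$, with $\mu_{\min}\geq1$. Let
$\chi^\circ$ be an $E$-valued Hecke character of $F$ of finite order, and let
$\iota:E\to\C$.
\begin{enumerate}
\item[(i)] For $d\in\Z$, the critical integers of
$L(s,{}^\iota\chi^\circ|\ |^{-d}\times{}^\iota\sigma)$ are the $m$ with
$d+1-\mu_{\min}\leq m\leq d+\mu_{\min}$. They do not depend on $\iota$.
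\item[(ii)] If $m$ and $m+1$ are critical for
$L(s,{}^\iota\chi^\circ\times{}^\iota\sigma)$, then
\[
\frac{L(m,{}^\iota\chi^\circ\times{}^\iota\sigma)}
     {L(m+1,{}^\iota\chi^\circ\times{}^\iota\sigma)}\ \in\ \iota(E).
\]
\item[(iii)] For such $m$ and all $\eta\in\mathrm{Gal}(\bar\Q/\Q)$,
\[
\eta\left(\frac{L(m,{}^\iota\chi^\circ\times{}^\iota\sigma)}
     {L(m+1,{}^\iota\chi^\circ\times{}^\iota\sigma)}\right)
=\frac{L(m,{}^{\eta\circ\iota}\chi^\circ\times{}^{\eta\circ\iota}\sigma)}
     {L(m+1,{}^{\eta\circ\iota}\chi^\circ\times{}^{\eta\circ\iota}\sigma)}.
\]
\end{enumerate}
\end{theorem}

This is \cite[Thm.\,1]{BR}, except that for $m=0$ we do not assume that
${}^\iota\sigma$ is tempered at the finite places.

\medskip

We know of two earlier routes to the theorem. The original one uses the
Eisenstein cohomology of $\rO(2n+2)$. It needs a Manin--Drinfeld principle for
the Borel--Serre boundary, Poincar\'e duality, and a detailed study of
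disconnected real groups. The second route transfers ${}^\iota\sigma$ to
$\GL_{2n}$. There the main theorem of the monograph of Harder and Raghuram
\cite{HR} gives each ratio up to a relative period, and one must prove that this
period is trivial. Chen \cite{chen} did so over $\Q$, under regularity
assumptions, by studying critical values under duality and deducing a relation
between the Betti--Whittaker periods of a representation and its dual.
Castellano, Chen, Darshan and Raghuram \cite{CCDR} proved that relation in
general, by means of the outer automorphism of the general linear group and an
archimedean period relation, and so reproved the theorem of \cite{BR}. Jin, Liu
and Sun \cite{JLS} obtained the duality relation independently. A motivic
explanation is given in \cite{DR}.

\medskip

We also pass to the transfer $\Pi$ on $\GL_{2n}$, but we use neither the main
theorem of \cite{HR} nor a period relation. For a finite-order character $\chi$
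and a fixed $\eta\in\Aut(\C)$, put
\begin{equation}\label{eq:defect}
\sL(m,\chi,\Pi)=\frac{L(m,\chi\otimes\Pi)}{L(m+1,\chi\otimes\Pi)},
\qquad
\Delta(m,\chi)=\frac{\eta(\sL(m,\chi,\Pi))}{\sL(m,\chi',\Pi')},
\end{equation}
where $\chi'$ and $\Pi'$ are the $\eta$-conjugates. We have to show that
$\Delta=1$, and there are two steps.
\begin{enumerate}
\item[(A)] If $\omega^2=1$, then $\Delta(0,\omega)=1$. Indeed, the functional
equation says that $\sL(0,\omega,\Pi)$ is an $\varepsilon$-factor
(Prop.\,\ref{prop:A}).
\item[(B)] For $0\leq m<\mu_{\min}$, the number $\Delta(m,\chi)$ depends on
$(m,\chi)$ only through the signs $(-1)^m\chi_v(-1)$ at the real places
(Thm.\,\ref{thm:B}).
\end{enumerate}
Quadratic characters realize all signs, so (A) and (B) give the theorem for
$m\geq0$. The functional equation then gives it for $m<0$.

\medskip

Step (A) takes the place of the whole theory of Betti--Whittaker periods under
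duality. Step (B) is in substance a special case of \cite{HR}, and the idea of
comparing two constant terms of an Eisenstein class is Harder's \cite{harder}.
We prove it here from general results, in a single cohomological degree. The
archimedean work reduces to a count of weights and the integral
$\int_1^\infty x^{-s-\ell-1}\,dx$. The Galois stability of the Eisenstein classes
comes from Franke's theorem, as in \cite{FS} (see also \cite{GL,JLS}), so there
is no splitting of boundary cohomology and no Poincar\'e duality. Franke's
theorem is the one deep input that \cite{BR} does not need. Our other inputs are
the transfer to $\GL_{2n}$, Clozel's theorem on Galois conjugates, Kostant's
theorem, and the analytic theory of standard $L$-functions and Eisenstein series
for general linear groups. Each is stated where it is used. None of them
concerns the rationality of a global $L$-value.

\tableofcontents

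\section{Preliminaries on the transfer to $\GL_{2n}$}

\subsection{Notation}
Let $r=[F:\Q]$, and let $\A$ and $\A_f$ be the ad\`eles and finite ad\`eles of
$F$. We identify real places with embeddings $F\to\C$. At a finite place $v$,
let $\cO_v$ be the ring of integers and $q_v$ the order of its residue field.
Let $\psi$ be the standard additive character of $F\backslash\A$.

For an integer $k\geq1$, let $D_k$ be the discrete series representation of
$\GL_2(\R)$ that is trivial on positive scalars and has $\SO(2)$-weights
$\pm(2k+1),\pm(2k+3),\dots$. For integers $\ell=(\ell_1>\dots>\ell_n\geq1)$, let
$\D_\ell$ be the representation of $\GL_{2n}(\R)$ obtained from
$D_{\ell_1}\otimes\dots\otimes D_{\ell_n}$ by normalized induction. It is
irreducible and isomorphic to its twist by the sign character. Its local factors
are
\begin{equation}\label{eq:gamma}
L(s,\D_\ell)=\prod_{i=1}^n2(2\pi)^{-s-\ell_i}\Gamma(s+\ell_i),
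\qquad
\varepsilon(s,\D_\ell,\psi_v)=\prod_{i=1}^n(\sqrt{-1})^{2\ell_i+1}.
\end{equation}
The $\varepsilon$-factor is $\pm1$, because $n$ is even.

Throughout, $\chi$ is a complex Hecke character of finite order, and $\Pi$ is a
self-dual cuspidal representation of $\GL_{2n}(\A)$ with trivial central
character, such that $\Pi_v\cong\D_{\ell^v}$ at each real place $v$. Put
$\ell_{\min}=\min_v\ell_n^v$.

\subsection{Galois conjugates}\label{sec:conj}
Fix $\eta\in\Aut(\C)$. The representation $\Pi\otimes|\det|^{1/2}$ is regular
algebraic. By Clozel \cite[Thm.\,3.13]{clozel}, the $\eta$-conjugate of its
finite part is the finite part of a cuspidal representation
$\Pi'\otimes|\det|^{1/2}$, and $\Pi'_v\cong\Pi_{\eta^{-1}\circ v}$ for real $v$.
Thus there is an $\eta$-linear bijection
$\theta=\otimes_v\theta_v:\Pi_f\to\Pi'_f$ with
\begin{equation}\label{eq:theta}
\theta\circ\bigl(|\det h|^{e}\,\Pi_f(h)\bigr)
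=\bigl(|\det h|^{e}\,\Pi_f'(h)\bigr)\circ\theta,
\qquad h\in\GL_{2n}(\A_f),
\end{equation}
for $e=\frac12$. Since $|\det h|$ is rational, this holds for all
$e\in\frac12+\Z$. It follows that $\Pi'$ is again self-dual with trivial central
character. We fix $\theta$, and we fix realizations in the space of cusp forms of
the tensor products $\otimes_v\Pi_v$ and $\otimes_v\Pi'_v$, with the $\D_\ell$ as
archimedean factors. Put $\chi'=\eta\circ\chi$, so that $\chi'_v=\chi_v$ at real
places. A prime on any other symbol means that it is formed with $(\chi',\Pi')$.

The following fact is well known; compare \cite[Lem.\,4.6]{clozel} and
\cite{henniart}.

\begin{lemma}\label{lem:factors}
Let $v$ be finite, and let $\eta$ act on the coefficients of rational functions
of $q_v^{-s}$. Then $\eta$ takes $L(s,\chi_v\otimes\Pi_v)$ to
$L(s,\chi'_v\otimes\Pi'_v)$, and takes
$\varepsilon(s,\chi_v\otimes\Pi_v,\psi_v)$ to
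$\varepsilon(s,\chi'_v\otimes\Pi'_v,\eta\circ\psi_v)$.
\end{lemma}

\begin{proof}
By \cite[Thm.\,3.3]{GJ}, the $L$-factor is the normalized generator of the
fractional ideal spanned by the integrals
\[
\int_{\GL_{2n}(F_v)}\Phi(h)\,\varphi(h)\,|\det h|^{s+n-1/2}\,dh ,
\]
where $\Phi$ is a Schwartz function on $2n\times2n$ matrices and $\varphi$ is a
matrix coefficient of $\chi_v\otimes\Pi_v$. Choose $dh$ to take rational values.
Each integral is a Laurent series in $q_v^{-s}$ whose coefficients are finite
sums. By \eqref{eq:theta}, $\eta$ carries these series onto those of
$\chi'_v\otimes\Pi'_v$. This proves the first assertion. The self-dual measure on
the matrix space takes rational values, since its dimension $4n^2$ is even. Hence
$\eta$ turns the Fourier transform for $\psi_v$ into that for
$\eta\circ\psi_v$. Applying $\eta$ to the local functional equation gives the
second assertion.
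\end{proof}

\subsection{The transfer}\label{sec:transfer}
Let ${}^\iota\Pi$ be the Arthur parameter of ${}^\iota\sigma$. It is cuspidal by
hypothesis and self-dual, and its central character is trivial because the
orthogonal group is split. At every place, ${}^\iota\Pi_v$ is the local transfer
of ${}^\iota\sigma_v$; see \cite[\S1.5]{arthur}, \cite{AG} and
\cite[\S7]{CKPSS}. Therefore
\begin{equation}\label{eq:transfer}
L(s,\chi\times{}^\iota\sigma)=L(s,\chi\otimes{}^\iota\Pi),
\end{equation}
and ${}^\iota\Pi_v\cong\D_{\ell^v}$ with $\ell^v_i=|\mu^\tau_i|+n-i$ for
$v=\iota\circ\tau$. In particular $\ell_{\min}=\mu_{\min}$.

\begin{lemma}\label{lem:transfer}
If $\Pi={}^\iota\Pi$, then $\Pi'={}^{\eta\circ\iota}\Pi$.
\end{lemma}

\begin{proof}
The Satake isomorphism for $\rO(2n)$ is defined over $\Q$, because the half-sum
$(n-1,\dots,1,0)$ of the positive roots is integral. For almost all $v$, the
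spherical Hecke algebra acts on $\sigma_f$ by an $E$-valued character. So there
is a polynomial over $E$ whose image under every $\iota$ is
$L(s,{}^\iota\Pi_v)^{-1}$, as a polynomial in $q_v^{-s}$. By
Lem.\,\ref{lem:factors}, $\Pi'$ and ${}^{\eta\circ\iota}\Pi$ have the same Satake
parameters almost everywhere. Now apply strong multiplicity one.
\end{proof}

\section{Critical set and the functional equation}

\subsection{Critical points}\label{sec:critical}
An integer $m$ is critical if the archimedean factors on both sides of the
functional equation are finite at $m$. By \eqref{eq:gamma}, this means that
$m+\ell_i^v\geq1$ and $1-m+\ell^v_i\geq1$ for all $i$ and $v$, that is,
$1-\ell_{\min}\leq m\leq\ell_{\min}$. A shift by $d$ gives
Thm.\,\ref{thm:main}(i). Both $m$ and $m+1$ are critical exactly when
$|m|<\ell_{\min}$.

The function $L(s,\chi\otimes\Pi)$ is entire and satisfies
\begin{equation}\label{eq:FE}
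L(s,\chi\otimes\Pi)=\varepsilon(s,\chi\otimes\Pi)\,L(1-s,\chi^{-1}\otimes\Pi)
\end{equation}
by \cite[Thm.\,13.8]{GJ}. It has no zero with $\Re(s)\geq1$ by \cite{JS0}, hence
none with $\Re(s)\leq0$. So the numbers in \eqref{eq:defect} are defined and
nonzero for all $m\in\Z$.

\subsection{Consequences of the functional equation}

\begin{proposition}\label{prop:A}
\begin{enumerate}
\item[(i)] If $\omega$ is a Hecke character with $\omega^2=1$, then
$\Delta(0,\omega)=1$.
\item[(ii)] For all $m$ and $\chi$ we have
$\Delta(m,\chi)\,\Delta(-m,\chi^{-1})=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{eq:FE}, $\sL(0,\omega,\Pi)=\varepsilon(0,\omega\otimes\Pi)$, and
likewise for $\Pi'$. By \eqref{eq:gamma}, the real places contribute a sign, which
is the same for $\Pi$ and $\Pi'$. At a finite place we have
$\eta(\psi_v(x))=\psi_v(ux)$ for a unit $u$. This change of additive character
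multiplies the $\varepsilon$-factor by the value at $u$ of the central character,
which is $\omega_v(u)^{2n}=1$. So Lem.\,\ref{lem:factors} gives
$\eta(\varepsilon(0,\omega\otimes\Pi))=\varepsilon(0,\omega\otimes\Pi')$.

(ii) Write $\varepsilon(s,\chi\otimes\Pi)=\varepsilon(0,\chi\otimes\Pi)\,a^{-s}$
with $a\in\Q_{>0}$. By \eqref{eq:FE},
$\sL(m,\chi,\Pi)\,\sL(-m,\chi^{-1},\Pi)=a$, and $a'=a$ by
Lem.\,\ref{lem:factors}.
\end{proof}

\section{Induced representations and relative Lie algebra cohomology}
\label{sec:real}

\subsection{Two parabolic subgroups}
Let $G=\GL_{2n+1}$, with rows and columns indexed by $0,\dots,2n$. Let
$H=\GL_{2n}$, and let $M=\GL_1\times H$ be the block diagonal subgroup of $G$.
Let $P$ and $Q$ be the upper and lower triangular parabolic subgroups with Levi
factor $M$. The letter $R$ stands for either one, and $U_R$ for its unipotent
radical. In formulas involving $R$, upper signs refer to $P$ and lower signs to
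$Q$.

Locally or globally, let $I_R(s)$ be the normalized induction of
$\chi|\ |^s\otimes\Pi$ from $R$ to $G$. Its elements satisfy
\begin{equation}\label{eq:ind}
f(u\diag(t,h)g)=\chi(t)\,|t|^{s\pm n}\,\nu_R(h)\,\Pi(h)f(g),
\qquad \nu_R=|\det|^{\mp1/2},
\end{equation}
for $u\in U_R$. At real places we work with vectors that are finite under the
orthogonal group.

For the rest of this section the base field is $\R$. Fix $\ell$, an integer $m$
with $0\leq m<\ell_n$, and $\delta\in\{0,1\}$. Let $I_R=I_R(m)$ be induced from
$\sgn^\delta|\ |^m\otimes\D_\ell$. Put
\[
K=\SO(2n+1),\qquad b=n^2+n,\qquad \beta=(-1)^{m+\delta}.
\]
The orthogonal groups in this section and the next are compact, and are defined
over $\Q$ by the sum of squares. We identify $\rO(2n)$ with $K_M=K\cap M$ by
$k\mapsto\diag(\det k,k)$. Gothic letters denote Lie algebras.

\subsection{Cohomology of the induced representations}\label{sec:delorme}
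The sequence
\[
(\Lambda_0,\dots,\Lambda_{2n})=(\ell_1,\dots,\ell_n,-m,-\ell_n,\dots,-\ell_1)
\]
is strictly decreasing. Let $\cM=\cM(\ell,m)$ be the irreducible algebraic
representation of $G$ with highest weight $\Lambda-(n,n-1,\dots,-n)$, and fix a
$\Q$-form of it. Kostant's theorem \cite{kostant} says here that, for
$0\leq j\leq 2n$, the $M$-module $H^j(\fu_R,\cM)$ is irreducible and occurs once
in $\wedge^\bullet\fu_R^*\otimes\cM$. The group $\GL_1$ acts on it by
$t^{\Lambda_j-n}$ if $R=P$, and by $t^{\Lambda_{2n-j}+n}$ if $R=Q$. For $j=n$
this character is $t^{-m\mp n}$, and $H$ acts by the representation
$\cW_R=\cW_R(\ell)$ with infinitesimal character
\[
(\ell_1,\dots,\ell_n,-\ell_n,\dots,-\ell_1)\pm(\tfrac12,\dots,\tfrac12).
\]
Note that \emph{$\cW_R$ does not depend on $m$}. Fix a $\Q$-form of $\cW_R(\ell)$
and, for each $m$, a rational isomorphism $H^n(\fu_R,\cM)\cong\cW_R$.

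By \cite[Lem.\,3.14]{clozel}, the space
$H^q(\fh,\SO(2n);\D_\ell\otimes\nu_R\otimes\cW_R)$ vanishes for $q<n^2$. For
$q=n^2$ it is the sum of two lines $Z_R^{+}$ and $Z_R^{-}$, the eigenspaces of
$\rO(2n)/\SO(2n)$. The same holds with $\mathfrak{sl}_{2n}$ in place of $\fh$.

For a smooth representation $Y$ of $M(\R)$, write ${}^{\rm a}\!\Ind$ for
unnormalized induction. Evaluation at the identity gives an isomorphism, natural
in $Y$,
\begin{equation}\label{eq:delorme}
H^q(\g,K;{}^{\rm a}\!\Ind_R^G(Y)\otimes\cM)
\ \cong\ \bigoplus_jH^{q-j}(\fm,K_M;Y\otimes H^j(\fu_R,\cM)).
\end{equation}
This is Shapiro's lemma together with the splitting of the complex
$\wedge^\bullet\fu_R^*\otimes\cM$ of semisimple $M$-modules; see
\cite[III.2.5 and III.3.3]{BW}. Take for $Y$ the representation in
\eqref{eq:ind}. A term with $j\neq n$ vanishes, since the central subalgebra
$\mathfrak{gl}_1$ acts on its coefficients by a nonzero scalar. For $j=n$, the
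group $\GL_1(\R)$ acts by $\sgn^{\delta+m+n}=\sgn^{\delta+m}$. Hence we get an
isomorphism of lines
\[
\rho_R:H^b(\g,K;I_R\otimes\cM)\longrightarrow Z_R^\beta .
\]
On cochains, $\rho_R$ evaluates functions at the identity, restricts the
arguments to $\wedge^{n^2}(\fh/\so_{2n})\otimes\wedge^n\fu_R$, and applies the
$M$-equivariant projection $\wedge^n\fu_R^*\otimes\cM\to\cW_R$. The last two
operations are defined over $\Q$.

\subsection{Lowest $K$-types}\label{sec:Ktypes}
Let $C=\SO(2)^n$, with character group $\Z^n$ and standard basis $e_i$. Write
$\lambda\preceq\tilde\lambda$ if
$\lambda_1+\dots+\lambda_i\leq\tilde\lambda_1+\dots+\tilde\lambda_i$ for all
$i$. Say that a finite-dimensional $C$-module has \emph{top weight} $\lambda$ if
$\lambda$ occurs once and every weight is $\preceq\lambda$. Put
\[
\kappa=(2\ell_1+1,\dots,2\ell_n+1).
\]
Let $V$ and $V_0$ be the irreducible representations of $K$ and of $\rO(2n)$ with
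highest weight $\kappa$. Both have top weight $\kappa$. Both are defined over
$\Q$, by Weyl's construction with traceless tensors \cite[\S19.5]{FH}. Since
$\kappa_n>0$, the module $V_0$ is induced from $\SO(2n)$, so there is a rational
isomorphism $J:V_0\to V_0\otimes\det$. As an operator on $V_0$, its square is a
nonzero scalar.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item[(i)] If $X$ is a $K$-module with top weight $\kappa$, then
$\Hom_K(X,I_R)$ is a line. If $X$ is an $\rO(2n)$-module with top weight
$\kappa$, then $\Hom_{\rO(2n)}(X,\D_\ell)$ is a line.
\item[(ii)] The modules $\wedge^b(\g/\fk)\otimes\cM^*$ and
$\wedge^{n^2}(\fh/\so_{2n})\otimes\cW_R^*$ have top weight $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By induction in stages, $I_R|_K$ and $\D_\ell|_{\rO(2n)}$ are induced from
the sum of the characters $\lambda\in\kappa+2\Z_{\geq0}^n$ of $C$. Among these,
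only $\kappa$ is $\preceq\kappa$. Apply Frobenius reciprocity.

(ii) The module $\g/\fk$ is the symmetric square of the standard representation.
Its nonzero weights are the $b$ weights $e_i\pm e_j$ $(i<j)$, $2e_i$, $e_i$, all
of which are $\succ0$, and their negatives. So $\wedge^b(\g/\fk)$ has top weight
$(2n-2i+3)_i$. Over $\C$, conjugate $C$ into the matrices
$\diag(z_1,\dots,z_n,1,z_n^{-1},\dots,z_1^{-1})$. The positive roots of $G$ then
restrict to weights $\succ0$, so $\cM^*$ has top weight $(2\ell_i-2n+2i-2)_i$.
The sum is $\kappa$. For $H$, omit the weights $\pm e_i$ and the middle entry
$1$. The two top weights become $(2n-2i+2)_i$ and $(2\ell_i-2n+2i-1)_i$, again
with sum $\kappa$.
\end{proof}

A vector of top weight is a highest weight vector. So a module $X$ as in (i) maps
onto $V$, respectively $V_0$, and every homomorphism in (i) factors through that
quotient. Fix an embedding $V_0\subset\D_\ell$ and a nonzero rational
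$\rO(2n)$-map $\pr:V\to V_0$. For every $s$, the unique copy of $V$ in $I_R(s)$
is the image of the map $j_R$ given by
\begin{equation}\label{eq:j}
j_R(x)(k)=J^\delta\pr(kx),\qquad x\in V,\ k\in K.
\end{equation}

By the lemma, the cochains of $H$ of degree $n^2$ and of a given sign form a
line, and their values lie in $V_0\otimes\cW_R$. These two lines of cochains may
therefore be identified with $Z_R^+$ and $Z_R^-$. They inherit $\Q$-structures
from $V_0$, and $J$ interchanges them. Choose a rational generator $z_R^+$ of
$Z_R^+$ and put $z_R^-=Jz_R^+$. \emph{These choices depend only on $\ell$ and
$R$.}

\section{Arithmetic of intertwining operators}

\subsection{The normalized operator}
At any place $v$, the standard operator $T_v(s):I_{P,v}(s)\to I_{Q,v}(s)$ is the
meromorphic continuation of
\[
T_v(s)f(g)=\int_{F_v^{2n}}f(u(y)g)\,dy,
\qquad u(y)=\begin{pmatrix}1&0\\y&1_{2n}\end{pmatrix}.
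\]
We use Lebesgue measure at real places, and give $\cO_v$ volume $1$ at finite
places. Put
\[
N_v(s)=\frac{L(s+1,\chi_v\otimes\Pi_v)}{L(s,\chi_v\otimes\Pi_v)}\;T_v(s).
\]
Since $\Pi_v$ is self-dual, this is the usual normalization up to an
$\varepsilon$-factor. Since $\Pi_v$ is unitary and generic, $N_v(s)$ is
holomorphic and nonzero for $\Re(s)\geq0$; see \cite[Prop.\,I.10]{MW89}. For
unramified data it matches the normalized spherical vectors, by the
Gindikin--Karpelevich formula.

\subsection{Archimedean places}
We use the notation of Sect.\,\ref{sec:real}. As in \cite{BR}, we evaluate the
operator on the lowest $K$-type by factoring it. Stopping the factorization at
$\GL_3$, rather than at rank-one principal series, gives an exact answer.

\begin{lemma}\label{lem:integral}
We have $N(s)\circ j_P=j_Q$.
\end{lemma}

\begin{proof}
We may assume that $\Re(s)$ is large. Since $V$ has multiplicity one,
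$T(s)j_P=\gamma(s)j_Q$ for a scalar $\gamma(s)$. By \eqref{eq:gamma}, we must
show that $\gamma(s)=\prod_i2\pi/(s+\ell_i)$. Let $x_\kappa\in V$ be a nonzero
vector of weight $\kappa$, and put $f=j_P(x_\kappa)$.

First take $n=1$; the parity of $n$ plays no part in this lemma. Scale
$x_\kappa$ so that $\phi=f(1)$ is a unit vector in $D_\ell$. Then
\[
\gamma(s)=\int_{\R^2}\langle f(u(y)),\phi\rangle\,dy .
\]
The integrand is invariant under rotations of $y$, because $f$ and $\phi$ have
the same weight. For $y={}^t(y_1,0)$ put $a=(1+y_1^2)^{1/2}$. Then
$u(y)\in U_P\diag(a^{-1},a,1)\,k$, where $k$ rotates the coordinates $0,1$ through
an angle $\vartheta$ with $\cos\vartheta=1/a$. Thus
\[
f(u(y))=a^{-s-3/2}\,D_\ell(\diag(a,1))\,J^\delta\pr(kx_\kappa).
\]
The vector $J^\delta\pr(kx_\kappa)$ has components of weights $\kappa$ and
$-\kappa$. The second lies in the $\mathrm{SL}_2(\R)$-summand of $D_\ell$
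orthogonal to $\phi$, and contributes nothing. Since $V$ is the $2\kappa$-th
symmetric power of the spin representation, the first is
\[
\cos^{2\kappa}(\vartheta/2)\,\phi=\Bigl(\frac{1+a}{2a}\Bigr)^{\kappa}\phi .
\]
The matrix coefficient of a lowest weight vector in the discrete series is
\[
\langle D_\ell(\diag(a,1))\phi,\phi\rangle
=\Bigl(\frac{2\sqrt a}{1+a}\Bigr)^{\kappa}.
\]
So the integrand is $a^{-s-3/2-\kappa/2}=a^{-s-\ell-2}$, and
\[
\gamma(s)=2\pi\int_1^\infty a^{-s-\ell-1}\,da=\frac{2\pi}{s+\ell}.
\]

For general $n$, put $\xi=\sgn^\delta|\ |^s$. For $0\leq i\leq n$, let $I_i$ be
induced from $\xi\otimes D_{\ell_1}\otimes\dots\otimes D_{\ell_n}$ along the
parabolic subgroup which puts the blocks in the order
$D_{\ell_1},\dots,D_{\ell_i},\xi,D_{\ell_{i+1}},\dots,D_{\ell_n}$. Then
$I_0=I_P(s)$, $I_n=I_Q(s)$ and $T(s)=T_n\cdots T_1$, where
$T_i:I_{i-1}\to I_i$ is the integral over $(y_{2i-1},y_{2i})$. All the $I_i$ have
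the same restriction to $K$, so each $T_i$ acts on the copy of $V$ by a scalar.
Regard $f$ as an element of $I_{i-1}$. Its value at the identity is nonzero, by
the Frobenius reciprocity used in Lem.\,\ref{lem:weights}(i).

Let $G_i\cong\GL_3(\R)$ act on the coordinates $0,2i-1,2i$. As $\kappa+e_i$ is
not a weight of $V$, the vector $x_\kappa$ generates the irreducible
representation of $K\cap G_i=\SO(3)$ with highest weight $\kappa_i$. Hence, up to
a power of $|\det|$, the restriction $f|_{G_i}$ lies in the lowest $\SO(3)$-type
of the representation induced from $\xi\otimes D_{\ell_i}$, tensored with the
spaces of the other $D_{\ell_j}$. The case $n=1$ gives
$T_if(1)=2\pi(s+\ell_i)^{-1}f(1)$, as required.
\end{proof}

\begin{proposition}\label{prop:real}
There is $c(\ell,m)\in\Q^\times$, independent of $\delta$, such that
\[
\rho_Q\circ N(m)\circ\rho_P^{-1}\,(z_P^\beta)=c(\ell,m)\,z_Q^\beta .
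\]
\end{proposition}

\begin{proof}
Choose a nonzero rational $K$-map $\alpha:\wedge^b(\g/\fk)\otimes\cM^*\to V$. By
Lem.\,\ref{lem:weights}, $j_R\alpha$ spans the cochains of degree $b$. It is
therefore a cocycle generating the line $H^b(\g,K;I_R\otimes\cM)$. By
\eqref{eq:j} and the description of $\rho_R$ on cochains,
$\rho_R(j_R\alpha)=J^\delta w_R$, where $w_R$ is a nonzero rational cochain
independent of $\delta$. The case $\delta=0$ shows that $w_R$ has sign $(-1)^m$,
so $w_R=c_RJ^mz_R^+$ with $c_R\in\Q^\times$. Now $J^{m+\delta}z_R^+$ is
$z_R^\beta$ times a power of the scalar $J^2$, the same power for $P$ and for
$Q$. By Lem.\,\ref{lem:integral}, $N(m)j_P\alpha=j_Q\alpha$. So we may take
$c(\ell,m)=c_Q/c_P$.
\end{proof}

\subsection{Non-archimedean places}
Let $v$ be finite and $m\geq0$ an integer. By \eqref{eq:theta} and
\eqref{eq:ind}, the map $f\mapsto\theta_v\circ f$ is an $\eta$-linear isomorphism
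of $G(F_v)$-modules from $I_{R,v}(m)$ to $I'_{R,v}(m)$. The next statement
corresponds to \cite[7.3.2.1]{HR}.

\begin{proposition}\label{prop:finite}
For $f\in I_{P,v}(m)$ we have $N'_v(m)(\theta_vf)=\theta_v(N_v(m)f)$.
\end{proposition}

\begin{proof}
Let $f_s\in I_{P,v}(s)$ agree with $f$ on $G(\cO_v)$. For $k\in G(\cO_v)$ and
$\Re(s)$ large,
\[
T_v(s)f_s(k)=\sum_{j\geq0}q_v^{j(m-s)}\int_{\max(1,\|y\|)=q_v^j}f(u(y)k)\,dy .
\]
This power series represents a rational function of $q_v^{-s}$, with values in a
finite-dimensional subspace of $\Pi_v$ \cite[Thm.\,IV.1.1]{waldspurger}. Each
integral is a finite $\Q$-linear combination of values of $f$. So applying
$\theta_v$ to the coefficients gives the series attached to $\theta_vf$. By
Lem.\,\ref{lem:factors}, the same is true of the rational function
$N_v(s)f_s(k)$. That function is regular at the rational point
$q_v^{-s}=q_v^{-m}$, and we evaluate there.
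\end{proof}

\section{Rank-one Eisenstein cohomology}

We return to the global setting. Fix $\chi$ and an integer $m$ with
$0\leq m<\ell_{\min}$. The \emph{signature} of $(m,\chi)$ is the collection
$\beta=(\beta_v)_{v\mid\infty}$ with $\beta_v=(-1)^m\chi_v(-1)$. Now write
\[
\cM=\bigotimes_{v\mid\infty}\cM(\ell^v,m),\qquad
\cW_R=\bigotimes_{v\mid\infty}\cW_R(\ell^v),\qquad
z_R^\beta=\bigotimes_{v\mid\infty}z_R^{\beta_v}.
\]
The local degrees $n$, $n^2$ and $b$ are even, so no signs arise from reordering
such tensor products. A subscript $\infty$ denotes the product over the real
places.

\subsection{Constant terms in cohomology}
For $B=G$, $R$, $M$ or $H$, put
$\cS^B=B(F)\backslash B(\A)/(K_\infty\cap B_\infty)$. Its cohomology with
coefficients in a local system means the direct limit over all levels. By de
Rham's theorem, this is the relative Lie algebra cohomology of
$C^\infty(B(F)\backslash B(\A))$ with the same coefficients.

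Apply $\eta$ to coordinates in the chosen $\Q$-forms, and move the factor at $v$
to $\eta\circ v$. This gives $\eta$-linear bijections $\cM\to\cM'$ and
$\cW_R\to\cW'_R$, equivariant for $G(F)$ and $H(F)$ respectively. They induce
$\eta$-linear bijections $\eta_*$ in cohomology. These commute with translation
by the finite ad\`elic groups and by the groups of components at infinity.

Given a cochain on $\cS^G$, take the constant term along $R$ of its values and
restrict these functions to $H(\A)$. Then, at each real place, restrict the
arguments and project to $\cW_R(\ell^v)$ as in the definition of $\rho_R$. This
induces a map
\[
\ct_R:H^{rb}(\cS^G,\cM)\longrightarrow H^{rn^2}(\cS^H,\cW_R).
\]

\begin{lemma}\label{lem:ct}
We have $\ct'_R\circ\,\eta_*=\eta_*\circ\ct_R$.
\end{lemma}

\begin{proof}
We recall the standard topological description of $\ct_R$; see \cite{schwermer}
or \cite[\S4.2]{HR}. At small level, $\cS^R\to\cS^M$ is a torus bundle. By van
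Est's theorem, the cohomology of a fibre is $H^\bullet(\fu_{R,\infty},\cM)$. This
identification is algebraic, hence compatible with $\eta$, and on differential
forms it is given by the constant term. The $E_2$-term of the Leray spectral
sequence is thus the sum, over all $(j_v)$, of the spaces
\[
H^\bullet\Bigl(\cS^M,\ \bigotimes_vH^{j_v}(\fu_R,\cM(\ell^v,m))\Bigr).
\]
Let the totally positive elements of $F^\times$ act by translation through
$\GL_1(\A_f)\subset M(\A_f)$. On each summand they act by the character by which
they act on its coefficients. By Sect.\,\ref{sec:delorme}, these characters are
distinct, and the one with all $j_v=n$ is the rational character
$\mathrm{Nm}_{F/\Q}^{-m\mp n}$. The corresponding eigenspace of
$H^{rb}(\cS^R,\cM)$ is therefore a canonical direct summand, which the spectral
sequence identifies with $H^{rn^2}(\cS^M,\cW_R)$. The map $\ct_R$ pulls a class
back to $\cS^R$, projects it to this summand, and pulls it back to $\cS^H$. Each
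of these steps commutes with $\eta_*$.
\end{proof}

\subsection{Cuspidal classes}
Realize $\Pi\otimes\nu_R$ by multiplying the cusp forms in $\Pi$ by $\nu_R$. We
obtain a map
\[
\cl_R^\beta:\Pi_f\otimes\nu_R\longrightarrow H^{rn^2}(\cS^H,\cW_R),
\qquad x\longmapsto[z_R^\beta\otimes x].
\]
It is injective, since cuspidal cohomology embeds in the full cohomology
\cite[Cor.\,5.5]{borel}. By strong multiplicity one, its image is the whole
$(\beta,\Pi_f\otimes\nu_R)$-isotypic part of the cuspidal cohomology in this
degree. The map $\eta_*$ preserves cuspidal cohomology
\cite[Thm.\,3.19]{clozel}. By Schur's lemma and \eqref{eq:theta}, there are
therefore numbers $p_R^\beta\in\C^\times$ with
\begin{equation}\label{eq:p}
\eta_*\cl_R^\beta(x)=p_R^\beta\;{\cl'}^{\beta}_R(\theta x),\qquad x\in\Pi_f .
\end{equation}
\emph{Nothing in \eqref{eq:p} depends on $m$ or $\chi$ except through $\beta$.}

\subsection{Eisenstein classes}
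Let $f_s\in I_P(s)$ be a section whose restriction to the standard maximal
compact subgroup is independent of $s$, and let $\mathcal E(f_s)$ be its
Eisenstein series. The two blocks of $M$ have different sizes. So, by Langlands's
formula \cite[II.1.7]{MW95}, the constant term of $\mathcal E(f_s)$ along $P$ is
$f_s$, and the constant term along $Q$ is
\begin{equation}\label{eq:langlands}
d_F^{-n}\,\frac{L(s,\chi\otimes\Pi)}{L(s+1,\chi\otimes\Pi)}\,
\Bigl(\bigotimes_vN_v(s)\Bigr)f_s .
\end{equation}
Here $d_F$ is the discriminant of $F$; for our measures, $U_Q(F)\backslash
U_Q(\A)$ has volume $d_F^{\,n}$. The constant terms along the other classes of
proper parabolic subgroups vanish. Expression \eqref{eq:langlands} is holomorphic
at $s=m$. The poles of an Eisenstein series are those of its constant terms
\cite[IV.1.9]{MW95}, so $\mathcal E(f_s)$ is holomorphic at $s=m$ as well.

Let $I_f$ be the finite part of $I_P(m)$, and let
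$N_f=\otimes_{v\nmid\infty}N_v(m)$. We get a $G(\A_f)$-equivariant map
\[
\Eis:I_f\longrightarrow H^{rb}(\cS^G,\cM),\qquad
f\longmapsto\bigl[\mathcal E\bigl(\rho_P^{-1}(z_P^\beta)\otimes f\bigr)\bigr].
\]
By the formulas for the constant terms and Prop.\,\ref{prop:real},
\begin{align}
\ct_P\Eis(f)&=\cl_P^\beta(f(1)),\label{eq:ctP}\\
\ct_Q\Eis(f)&=c\;\sL(m,\chi,\Pi)\,\cl_Q^\beta\bigl((N_ff)(1)\bigr),\label{eq:ctQ}
\end{align}
where $c=d_F^{-n}\prod_{v\mid\infty}c(\ell^v,m)\in\Q^\times$. Passing to $\Pi'$
only permutes the $\ell^v$, so $c'=c$.

\begin{proposition}\label{prop:span}
Let $w\in H^{rb}(\cS^G,\cM)$. Suppose that, for almost all $v$, the class $w$ is
a spherical Hecke eigenvector with the eigenvalues of $I_{P,v}(m)$. Then $w$ lies
in the image of $\Eis$.
\end{proposition}

\begin{proof}
By Franke \cite[Thm.\,18]{franke}, the cohomology of $\cS^G$ is computed by
automorphic forms. By \cite[Thm.\,1.4]{FS}, the relevant space of automorphic
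forms is a direct sum over associate classes of cuspidal data, and each summand
is spanned by the residues and derivatives of the Eisenstein series at its datum.
On a summand, the spherical Hecke algebras have the generalized eigenvalues of
the corresponding induced representation. For general linear groups, these
eigenvalues at almost all places determine the associate class
\cite[Thm.\,4.4]{JS2}. So $w$ is represented by a cocycle with values in
$\mathcal A\otimes\cM$, where $\mathcal A$ is the span of the Taylor coefficients
of the functions $|\det|^z\mathcal E(f_s)$ at $(s,z)=(m,0)$. (The cited theorems
fix a character of the positive real scalars. The variable $z$ absorbs that
normalization.)

It remains to remove the derivatives. Let
$\mathcal P=\C[\log|t|,\log|\det h|]$, a space of functions of
$\diag(t,h)\in M(\A)$. The constant term along $P$ sends each Taylor coefficient
of $|\det|^z\mathcal E(f_s)$ to the same coefficient of $|\det|^zf_s$. It
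therefore identifies $\mathcal A$ with the representation induced from
$\chi|\ |^m\otimes\Pi\otimes\mathcal P$. Under this identification, the values
$\mathcal E(f_m)$ correspond to the constants in $\mathcal P$.

Apply \eqref{eq:delorme} to the group $G_\infty$. Only the summand $\cW_R$ of
$H^\bullet(\fu_{R,\infty},\cM)$, with $R=P$, contributes, because on every other
term some factor $\mathfrak{gl}_1$ acts invertibly. Write
$\fm_\infty=\mathfrak z\oplus\mathfrak{sl}_{2n}^{\,r}$, where $\mathfrak z$ is the
centre. On the remaining coefficients, $\mathfrak z$ acts only through
$\mathcal P$, while $\mathfrak{sl}_{2n}^{\,r}$ acts trivially on $\mathcal P$ and
has no cohomology below degree $rn^2$. The K\"unneth formula gives
\[
H^{rb}(\g_\infty,K_\infty;\mathcal A\otimes\cM)
\ \cong\ \C z_P^\beta\otimes H^0(\mathfrak z,\mathcal P)\otimes I_f .
\]
Since $H^0(\mathfrak z,\mathcal P)$ consists of the constants, every class comes
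from $I_P(m)$.
\end{proof}

\subsection{Dependence on the signature}

\begin{theorem}\label{thm:B}
If $0\leq m<\ell_{\min}$ and $(m,\chi)$ has signature $\beta$, then
$\Delta(m,\chi)=p_P^\beta/p_Q^\beta$.
\end{theorem}

\begin{proof}
The operator $N_f$ is nonzero and equivariant, so we can choose $f\in I_f$ with
$x=(N_ff)(1)\neq0$. The class $\eta_*\Eis(f)$ has the same unramified Hecke
eigenvalues as $\theta f\in I'_f$. By Prop.\,\ref{prop:span} for $(\chi',\Pi')$,
\begin{equation}\label{eq:compare}
\eta_*\Eis(f)=\Eis'(f')\qquad\text{for some }f'\in I'_f .
\end{equation}
The pair $(m,\chi')$ also has signature $\beta$. Translate \eqref{eq:compare} by
$g\in G(\A_f)$ and apply $\ct'_P$. By Lem.\,\ref{lem:ct}, \eqref{eq:p} and
\eqref{eq:ctP}, we get $f'(g)=p_P^\beta\,\theta(f(g))$. Thus
$f'=p_P^\beta\,\theta f$, and Prop.\,\ref{prop:finite} gives
$(N'_ff')(1)=p_P^\beta\,\theta x$. Now apply $\ct'_Q$ to \eqref{eq:compare}. By
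Lem.\,\ref{lem:ct}, \eqref{eq:p} and \eqref{eq:ctQ},
\[
c\;\eta(\sL(m,\chi,\Pi))\;p_Q^\beta\;{\cl'}_Q^{\beta}(\theta x)
=c\;\sL(m,\chi',\Pi')\;p_P^\beta\;{\cl'}_Q^{\beta}(\theta x).
\]
The class ${\cl'}_Q^{\beta}(\theta x)$ is nonzero, and the theorem follows.
\end{proof}

\section{Proof of the main theorem}

\subsection{Conclusion of the proof}
Part (i) was proved in Sect.\,\ref{sec:critical}. Let $0\leq m<\ell_{\min}$, and
let $\beta$ be the signature of $(m,\chi)$. By weak approximation, choose
$a\in F^\times$ with sign $\beta_v$ at each real place $v$. Let $\omega$ be the
character attached to $F(\sqrt a)/F$. Then $\omega^2=1$, and $(0,\omega)$ also has
signature $\beta$. By Thm.\,\ref{thm:B} and Prop.\,\ref{prop:A}(i),
\[
\Delta(m,\chi)=\Delta(0,\omega)=1 .
\]
By Prop.\,\ref{prop:A}(ii), $\Delta(m,\chi)=1$ for $-\ell_{\min}<m<0$ as well.

Now take $\Pi={}^\iota\Pi$ and $\chi={}^\iota\chi^\circ$. By
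Lem.\,\ref{lem:transfer}, we have shown that
\[
\eta\bigl(\sL(m,{}^\iota\chi^\circ,{}^\iota\Pi)\bigr)
=\sL(m,{}^{\eta\circ\iota}\chi^\circ,{}^{\eta\circ\iota}\Pi)
\]
for all $|m|<\mu_{\min}$ and all $\eta\in\Aut(\C)$. By \eqref{eq:transfer}, these
are the ratios in Thm.\,\ref{thm:main}. In particular
$\sL(m,{}^\iota\chi^\circ,{}^\iota\Pi)$ is fixed by $\Aut(\C/\iota(E))$, so it
lies in $\iota(E)$. This is (ii). Every element of $\mathrm{Gal}(\bar\Q/\Q)$
extends to an automorphism of $\C$, which gives (iii). \qed

\subsection{A closing comment}
The last subsection of \cite{BR} names the relative period of \cite{HR} as the
obstacle to working on $\GL_{2n}$. In the proof above that obstacle is the number
$p_P^\beta/p_Q^\beta$. We never have to compute it from its definition. The centre
of symmetry $s=\frac12$ lies between the critical integers $0$ and $1$, so for
each $\beta$ one of the ratios that it governs is already known.

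\begin{thebibliography}{99}

\bibitem{arthur} J.~Arthur, \emph{The endoscopic classification of
representations: orthogonal and symplectic groups}, Amer. Math. Soc. Colloq.
Publ. 61, 2013.

\bibitem{AG} H.~Atobe and W.\,T.~Gan, \emph{On the local Langlands correspondence
and Arthur conjecture for even orthogonal groups}, Represent. Theory 21 (2017),
354--415.

\bibitem{BR} C.~Bhagwat and A.~Raghuram, \emph{Eisenstein cohomology for
orthogonal groups and the special values of $L$-functions for
$\GL_1\times\rO(2n)$}, arXiv:2005.01062.

\bibitem{borel} A.~Borel, \emph{Stable real cohomology of arithmetic groups II},
in: Manifolds and Lie groups, Progr. Math. 14, Birkh\"auser, 1981, 21--55.

\bibitem{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete
subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc.,
2000.

\bibitem{CCDR} G.~Castellano, S.-Y.~Chen, N.~Darshan and A.~Raghuram,
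\emph{Betti--Whittaker periods under duality: variations and applications},
arXiv:2607.17617.

\bibitem{chen} S.-Y.~Chen, \emph{Period relations between the Betti--Whittaker
periods for $\GL_n$ under duality}, arXiv:2302.04714.

\bibitem{clozel} L.~Clozel, \emph{Motifs et formes automorphes: applications du
principe de fonctorialit\'e}, in: Automorphic forms, Shimura varieties, and
$L$-functions I, Academic Press, 1990, 77--159.

\bibitem{CKPSS} J.~Cogdell, H.~Kim, I.~Piatetski-Shapiro and F.~Shahidi,
\emph{Functoriality for the classical groups}, Publ. Math. IH\'ES 99 (2004),
163--233.

\bibitem{DR} P.~Deligne and A.~Raghuram, \emph{Motives, periods, and
functoriality}, arXiv:2403.03342.

\bibitem{franke} J.~Franke, \emph{Harmonic analysis in weighted $L_2$-spaces},
Ann. Sci. \'Ecole Norm. Sup. 31 (1998), 181--279.

\bibitem{FS} J.~Franke and J.~Schwermer, \emph{A decomposition of spaces of
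automorphic forms, and the Eisenstein cohomology of arithmetic groups}, Math.
Ann. 311 (1998), 765--790.

\bibitem{FH} W.~Fulton and J.~Harris, \emph{Representation theory: a first
course}, Springer, 1991.

\bibitem{GJ} R.~Godement and H.~Jacquet, \emph{Zeta functions of simple
algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem{GL} H.~Grobner and J.~Lin, \emph{Special values of $L$-functions and the
refined Gan--Gross--Prasad conjecture}, arXiv:1705.07701.

\bibitem{harder} G.~Harder, \emph{Eisenstein cohomology of arithmetic groups. The
case $\GL_2$}, Invent. Math. 89 (1987), 37--118.

\bibitem{HR} G.~Harder and A.~Raghuram, \emph{Eisenstein cohomology for $\GL_N$
and the special values of Rankin--Selberg $L$-functions}, Ann. of Math. Stud.
203, Princeton Univ. Press, 2020.

\bibitem{henniart} G.~Henniart, \emph{Sur la conjecture de Langlands locale pour
$\GL_n$}, J. Th\'eor. Nombres Bordeaux 13 (2001), 167--187.

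\bibitem{JS0} H.~Jacquet and J.~Shalika, \emph{A non-vanishing theorem for zeta
functions of $\GL_n$}, Invent. Math. 38 (1976), 1--16.

\bibitem{JS2} H.~Jacquet and J.~Shalika, \emph{On Euler products and the
classification of automorphic forms II}, Amer. J. Math. 103 (1981), 777--815.

\bibitem{JLS} Y.~Jin, D.~Liu and B.~Sun, \emph{Betti--Whittaker periods of the
contragredient representations for $\GL(n)$}, arXiv:2606.23171.

\bibitem{kostant} B.~Kostant, \emph{Lie algebra cohomology and the generalized
Borel--Weil theorem}, Ann. of Math. 74 (1961), 329--387.

\bibitem{MW89} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Le spectre r\'esiduel de
$\GL(n)$}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989), 605--674.

\bibitem{MW95} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{Spectral decomposition
and Eisenstein series}, Cambridge Univ. Press, 1995.

\bibitem{schwermer} J.~Schwermer, \emph{Kohomologie arithmetisch definierter
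Gruppen und Eisensteinreihen}, Lecture Notes in Math. 988, Springer, 1983.

\bibitem{shimura} G.~Shimura, \emph{On the periods of modular forms}, Math. Ann.
229 (1977), 211--221.

\bibitem{waldspurger} J.-L.~Waldspurger, \emph{La formule de Plancherel pour les
groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu 2 (2003),
235--333.

\end{thebibliography}

\end{document}
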